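\documentclass{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Broken Morse trajectories per unit volume]{The number of maximally broken Morse trajectories per unit of hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert proved that a Morse--Smale gradient flow on a closed hyperbolic $n$-manifold has at least $\Vol(M)/v_n$ maximally broken trajectories, where $v_n$ is the volume of the regular ideal simplex. We improve this bound by a factor of $n^{n/2}e^{O(n)}$, and we show by examples that the result is optimal up to the exponential term. In dimension $3$ we show that the optimal constant is exactly $4/v_3$. The lower bound comes from straightening the Morse complex in a different way for each center of the Klein model.
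\end{abstract}
\maketitle

\section{Introduction}

Consider a Morse function $f$ on a closed Riemannian manifold $(M,g)$ of dimension $n$. We call $f$ \term{Morse--Smale} if the descending and ascending manifolds of $-\nabla f$ meet transversely. In that case only finitely many flow lines join critical points of consecutive indices. A \term{$k$-part broken trajectory} consists of critical points $p_k,\dots,p_0$, with $p_i$ of index $i$, together with a flow line from $p_i$ to $p_{i-1}$ for each $i\geq 1$. We write $B(f)$ for the number of $n$-part broken trajectories.

Suppose that $M$ also carries a hyperbolic metric, unrelated to $g$, with volume $\Vol(M)$. Alpert~\cite{Alpert16} proved that $B(f)\geq \Vol(M)/v_n$, where $v_n$ is the volume of the regular ideal simplex in $\HH^n$. Our main theorem is the following improvement.

\begin{theorem}\label{main-thm}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq 3$, and let $f$ be Morse--Smale with respect to some Riemannian metric on $M$. Then
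\[B(f)\geq \max\left\{\lambda_n,\frac{4}{v_n}\right\}\Vol(M),
\qquad\text{where}\quad
\lambda_n=\frac{(n-1)\,(n-1)!}{\pi}\left(\frac{n-2}{4}\right)^{\frac{n-2}{2}}.\]
\end{theorem}

Since $v_n\sim e\sqrt n/n!$ (see~\cite{Haagerup81}), the factor gained over Alpert's bound is
\[\lambda_nv_n\sim\frac{4}{\pi\sqrt n}\left(\frac n4\right)^{n/2}.\]
To say how much room is left, let $b_n$ be the \term{optimal constant}: the infimum of $B(f)/\Vol(M)$ over all closed hyperbolic $n$-manifolds and all Morse--Smale functions on them. Let $\kappa_n$ be the volume of the Euclidean unit $n$-ball.

\begin{theorem}\label{sharp-thm}
We have $b_2=2/\pi$ and $b_3=4/v_3$, and $b_n\leq n!\,\kappa_n(n-1)^n$ for every $n\geq 2$. Consequently, as $n\to\infty$,
\[\frac12-o(1)\leq\left(\frac{b_n}{n!\,n^{n/2}}\right)^{1/n}\leq\sqrt{2\pi e}+o(1).\]
\end{theorem}

Thus $b_n=n^{3n/2}e^{O(n)}$, whereas $1/v_n=n^ne^{O(n)}$. We do not determine $b_n$ exactly for $n\geq4$.

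Alpert's proof applies the localization method of Gromov~\cite{Gromov09}, also used in~\cite{AlpertKatz16}, and shows more generally that $B(f)$ is at least the simplicial volume of $M$ when $M$ is aspherical. Campagnolo and Sauer~\cite{Campagnolo19} carried out that argument over the integers. They found that $B(f)$ is at least $1/(n+1)!$ times the integral simplicial volume, and deduced bounds on torsion homology. For $n\geq3$, Theorem~\ref{general} replaces both of these constants by $4$. (In dimension $3$ this factor is also suggested by the classical passage from a Heegaard diagram to a spine~\cite{Matveev07}.) The larger gain in Theorem~\ref{main-thm} uses hyperbolic geometry directly, and we do not know whether it has an analogue for the simplicial volume of general aspherical manifolds.

The source of the factor $n^{n/2}$ is visible in a convex polytope inside the Euclidean unit ball. Such a polytope can be covered by right-angled simplices, one for each flag of faces, as in Rogers's work on sphere packing~\cite{Rogers58}. The squares of the $n$ legs of each simplex add up to at most $1$, so its volume is at most $n^{-n/2}/n!$. For other comparisons of volume with the combinatorics of convex polytopes, see~\cite{Smith00, Vernicos18}. The descending cells of a flow are neither flat nor of controlled diameter, so that argument does not apply to them. We replace right angles by weighted barycenters, computed in the Klein model centered at a point $o$, and then we integrate over $o$.

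Section~\ref{morse} turns broken trajectories into simplices that cover $\HH^n$, and Section~\ref{klein} estimates the volumes of these simplices. Section~\ref{examples} constructs the examples for Theorem~\ref{sharp-thm}. Section~\ref{end} assembles the proofs.

\section{Chains from broken trajectories}\label{morse}

In this section and the next, $M$ is a closed oriented $n$-manifold with a Morse--Smale function $f$, and $X\to M$ is a regular covering, possibly disconnected, with group $\Gamma$. We lift the flow to $X$ and write $\Crit$ for the set of critical points in $X$. A sum over $\gamma:p\to q$ runs over the flow lines from $p$ to critical points $q$ of index one less.

The case of most interest is the following, which we call the \term{hyperbolic setting}. We are given a closed connected oriented hyperbolic manifold $N=\HH^n/\Gamma$ and a continuous map $\alpha:M\to N$. The covering $X$ is the pullback of $\HH^n\to N$, and $h:X\to\HH^n$ is the equivariant lift of $\alpha$. The goal of the section is the next lemma. Notice that it does not require $c$ to be equivariant.

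\begin{lemma}\label{covering}
In the hyperbolic setting, let $c:\Crit\to\HH^n$ be any map such that $d(c(p),h(p))$ is bounded. For each $n$-part broken trajectory $T$ in $X$, let $\sigma_T$ be the convex hull of $c(p_n),\dots,c(p_0)$. Then almost every point of $\HH^n$ lies in $\sigma_T$ for at least $\abs{\deg\alpha}$ trajectories $T$.
\end{lemma}

From Morse theory we need only the Morse complex. Orient the descending manifolds in $M$, giving those of dimension $n$ the orientation of $M$. Each flow line $\gamma$ between consecutive indices then has a sign $\varepsilon(\gamma)$. Let $C_k$ be the free abelian group on the points of $\Crit$ of index $k$, and set
\[\del p=\sum_{\gamma:p\to q}\varepsilon(\gamma)\,q.\]
Exactly two flow lines leave each point of index $1$, and they have opposite signs. Likewise, exactly two flow lines arrive at each point $q$ of index $n-1$, and they have opposite signs. We denote their starting points by $q^+$ and $q^-$ according to sign.

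After a topological conjugacy of the flow, the descending manifolds are the cells of a CW structure on $M$, and $C_*$ is the cellular chain complex of $X$; see \cite{Franks79}, \cite[Remark~3.6]{Wehrheim12}, and \cite[Section~3]{Qin10}. We use this in the following form, where $S_*$ denotes integral singular chains.

\begin{theorem}[Morse complex]\label{complex}
$C_*$ is a complex of finitely generated free $\ZZ\Gamma$-modules. There is an equivariant, augmentation-preserving chain map $\iota:C_*\to S_*(X)$ such that the sum of $\iota(p)$, over one point $p$ of index $n$ from each orbit, projects to a fundamental cycle of $M$.
\end{theorem}

For a set $Y$, let $E_k(Y)$ be the free abelian group on tuples $[y_0,\dots,y_k]$, with the usual boundary map. Let $y*z$ be the result of putting $y$ at the front of each tuple in the chain $z$. If $z$ is a cycle (of augmentation zero, when its degree is $0$), then $\del(y*z)=z$.

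Given $c:\Crit\to Y$, define $\Phi_c(p)=[c(p)]$ in index $0$, and
\begin{equation}\label{cone}
\Phi_c(p)=c(p)*\Phi_c(\del p)
\end{equation}
in higher index. By induction on the index, $\Phi_c$ is an augmentation-preserving chain map $C_*\to E_*(Y)$. For $p$ of index $k$, expanding the recursion gives
\[\Phi_c(p)=\sum_T\varepsilon(T)\,[c(p_k),\dots,c(p_0)],\]
where $T$ runs over the $k$-part broken trajectories starting at $p$ and $\varepsilon(T)$ is the product of the signs along $T$. This is the familiar recursion for barycentric subdivision, applied to the Morse complex.

\begin{proof}[Proof of Lemma~\ref{covering}]
Replacing tuples by straight simplices, we regard $\Phi_c$ as a chain map into $S_*(\HH^n)$. There are finitely many orbits of critical points, so both $\Phi_c(p)$ and $h_*\iota(p)$ are supported within a uniformly bounded distance of $h(p)$. Balls are contractible, so induction on the index produces a chain homotopy between $\Phi_c$ and $h_*\iota$ with the same property.

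The family of points $h(p)$ is locally finite, and the formal sum of all points of index $n$ has boundary zero. Summing over these points, we find that $\sum_T\varepsilon(T)\sigma_T$ and $\sum_p h_*\iota(p)$ are homologous as locally finite cycles. The second is the full lift of a cycle representing $\alpha_*[M]$, so its local degree at every point is $\deg\alpha$. Away from the degenerate simplices and the boundaries of the others, the local degree of the first is a sum of terms $\pm1$, one for each $\sigma_T$ containing the point.
\end{proof}

\section{Volume estimates in the Klein model}\label{klein}

We remain in the hyperbolic setting and assume $n\geq3$. For $o\in\HH^n$, the \term{Klein chart} $u_o$ sends $x$ to the vector in $T_o\HH^n\cong\RR^n$ that points toward $x$ and has length $\tanh d(o,x)$. It maps $\HH^n$ onto the open unit ball and takes geodesic segments to straight segments. The singular values of its differential at $x$ are $1/\cosh d(o,x)$ and $1/\cosh^2d(o,x)$. Define
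\[F(o,y,v)=\frac{\abs{u_o(v)-u_o(y)}^{n-2}}{\cosh^2d(o,y)},\]
which is invariant under isometries of $\HH^n$.

For an $n$-part broken trajectory $T$ in $X$, let $\tau_T$ be the geodesic triangle with vertices $h(p_n)$, $h(p_{n-1}^+)$, and $h(p_{n-2})$, and let $v_T=h(p_0)$. This section proves the following two lemmas. Together they give the constant $\lambda_n$.

\begin{lemma}\label{one-chart}
For every $o\in\HH^n$ we have
\[\abs{\deg\alpha}\,n!\,\kappa_n\leq 2(n-2)^{-\frac{n-2}{2}}\sum_T\int_{\tau_T}F(o,y,v_T)\,dA(y),\]
where $T$ runs over the $n$-part broken trajectories in $X$ and $dA$ is hyperbolic area.
\end{lemma}

\begin{lemma}\label{integral}
For all $y,v\in\HH^n$ we have
\[\int_{\HH^n}F(o,y,v)\,d\Vol(o)\leq\frac{2^{n-2}\,n\,\kappa_n}{n-1}.\]
\end{lemma}

The main step is a Euclidean construction. Given any map $x_0:\Crit\to\RR^n$, we define a \term{center} $x(p)\in\RR^n$ and a \term{weight} $W(p)\geq0$ by induction on the index. In index $0$, set $x(p)=x_0(p)$ and $W(p)=1$. In higher index, set
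\begin{gather*}
S(p)=\sum_{\gamma:p\to q}W(q),\qquad
x(p)=\frac1{S(p)}\sum_{\gamma:p\to q}W(q)\,x(q),\\
W(p)=\sum_{\gamma:p\to q}W(q)\abs{x(p)-x(q)},
\end{gather*}
with the convention that $x(p)=x_0(p)$ if $S(p)=0$. For $p$ of index $k$ it follows that
\begin{equation}\label{weight}
W(p)=\sum_T\prod_{i=1}^k\abs{x(p_i)-x(p_{i-1})},
\end{equation}
summed over the $k$-part broken trajectories starting at $p$.

\begin{lemma}\label{moment}
Let $p$ have index $k$. For every $z\in\RR^n$ we have
\[W(p)\abs{x(p)-z}\leq(k+1)^{-\frac{k+1}{2}}\sum_T\abs{x(p_0)-z}^{k+1},\]
where $T$ runs over the $k$-part broken trajectories starting at $p$.
\end{lemma}

It is important below that the centers do not depend on $z$.

\begin{proof}
For an integer $a\geq1$, let $\psi_a(x)=(\abs{x-z}^2/a)^{a/2}$. We claim that every critical point $p'$ of positive index satisfies
\begin{equation}\label{step}
W(p')\,\psi_a(x(p'))\leq\sum_{\gamma:p'\to q}W(q)\,\psi_{a+1}(x(q)).
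\end{equation}
If $S(p')=0$, the left side is zero. Otherwise, write $\EE$ for the average over the flow lines $\gamma:p'\to q$ with probabilities $W(q)/S(p')$. Put $r=\abs{x(p')-z}$ and $s^2=\EE\abs{x(q)-x(p')}^2$. Because $x(p')=\EE\,x(q)$, we have $\EE\abs{x(q)-z}^2=r^2+s^2$. Therefore
\[\frac{W(p')}{S(p')}\,\psi_a(x(p'))
\leq s\left(\frac{r^2}{a}\right)^{\frac a2}
\leq\left(\frac{r^2+s^2}{a+1}\right)^{\frac{a+1}{2}}
\leq\EE\,\psi_{a+1}(x(q)).\]
The first inequality is Cauchy--Schwarz. The second is the arithmetic-geometric mean inequality for $s^2$ and $a$ copies of $r^2/a$. The third is Jensen's inequality, which applies because $(a+1)/2\geq1$. This proves~\eqref{step}. Applying it for $a=1,\dots,k$ in turn, starting from $p$, gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{one-chart}]
Fix $o$, put $k=n-3$, and construct centers and weights from $x_0=u_o\circ h$. Define
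\[c(p)=\begin{cases}
u_o^{-1}(x(p))&\text{if $p$ has index at most $k$,}\\
h(p^+)&\text{if $p$ has index $n-1$,}\\
h(p)&\text{if $p$ has index $n-2$ or $n$.}
\end{cases}\]
In index at most $k$, the point $c(p)$ either equals $h(p)$ or lies in the convex hull of the points $c(q)$ with $p\to q$. Hyperbolic balls are convex, so by induction $d(c(p),h(p))$ is bounded. Lemma~\ref{covering} now gives
\begin{equation}\label{ball}
\abs{\deg\alpha}\,\kappa_n\leq\sum_T\abs{u_o(\sigma_T)},
\end{equation}
where the bars on the right denote Euclidean volume.

Group the trajectories $T$ by their first three flow lines. Within one group, the point $p_k$ and the triangle $\tau=\tau_T$ are fixed, and the rest of $T$ runs over all $k$-part broken trajectories starting at $p_k$. The Euclidean simplex $u_o(\sigma_T)$ is spanned by the triangle $u_o(\tau)$ and the points $x(p_k),\dots,x(p_0)$. If $\tau$ is degenerate, these simplices have volume zero. Otherwise, let $A$ be the Euclidean area of $u_o(\tau)$. For any $z\in u_o(\tau)$, Hadamard's inequality gives
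\[n!\abs{u_o(\sigma_T)}\leq 2A\abs{x(p_k)-z}\prod_{i=1}^k\abs{x(p_i)-x(p_{i-1})}.\]
We sum over the group and apply~\eqref{weight} and Lemma~\ref{moment}, obtaining
\[n!\sum_T\abs{u_o(\sigma_T)}\leq 2A\,(n-2)^{-\frac{n-2}{2}}\sum_T\abs{u_o(v_T)-z}^{n-2}.\]
Now average over $z\in u_o(\tau)$ and substitute $z=u_o(y)$. The Jacobian of $u_o$ along $\tau$ is at most $1/\cosh^2d(o,y)$, so the average of $A\abs{u_o(v_T)-z}^{n-2}$ is at most $\int_\tau F(o,y,v_T)\,dA(y)$. Adding over all groups and using~\eqref{ball} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{integral}]
We compute in the chart $u_y$. Let $w=u_y(o)$ and $\omega=u_y(v)$, and choose coordinates on $\RR\times\RR^{n-1}$ in which $w=(t,0)$ and $\omega=(a,b)$. Up to an orthogonal transformation, the change of chart from $u_y$ to $u_o$ is
\[(a,b)\mapsto\left(\frac{a-t}{1-ta},\ \frac{\sqrt{1-t^2}\,b}{1-ta}\right).\]
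It sends the origin to $(-t,0)$, and hence
\[\abs{u_o(v)-u_o(y)}^2=(1-t^2)\,\frac{\abs{\omega}^2-t^2a^2}{(1-ta)^2}
\leq(1-\abs w^2)\,\frac{1+w\cdot\omega}{1-w\cdot\omega}.\]
We also have $\cosh^{-2}d(o,y)=1-\abs w^2$ and $d\Vol(o)=(1-\abs w^2)^{-(n+1)/2}\,dw$. So the integral in the lemma is at most
\[\int_{\abs w<1}\left(\frac{1+w\cdot\omega}{1-w\cdot\omega}\right)^{\frac{n-2}{2}}\frac{dw}{\sqrt{1-\abs w^2}}.\]
Averaging over $w\mapsto-w$ turns the first factor into $\cosh((n-2)\artanh(w\cdot\omega))$. This increases when $\omega$ is lengthened, so we may assume $\abs\omega=1$.

The measure $dw/\sqrt{1-\abs w^2}$ is the volume measure of a hemisphere in $S^n$. Its image under $s=w\cdot\omega$ is $\frac12n\kappa_n(1-s^2)^{(n-2)/2}\,ds$. The last integral is therefore
\[\frac{n\kappa_n}{2}\int_{-1}^1(1+s)^{n-2}\,ds=\frac{2^{n-2}\,n\,\kappa_n}{n-1}.\qedhere\]
\end{proof}

\section{Flows with few broken trajectories}\label{examples}

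This section proves the two upper bounds needed for Theorem~\ref{sharp-thm}.

\begin{lemma}\label{upper-n}
For every $n\geq2$ we have $b_n\leq n!\,\kappa_n(n-1)^n$.
\end{lemma}

\begin{lemma}\label{upper-3}
We have $b_3\leq4/v_3$.
\end{lemma}

For the first of these we obtain flows from cell decompositions. A \term{convex decomposition} of $\HH^n$ is a locally finite partition into bounded, relatively open convex polytopes, called cells, such that the closure of each cell is a union of cells. A \term{flag} is a sequence of cells $\sigma_0,\dots,\sigma_n$ with $\dim\sigma_i=i$ and $\sigma_{i-1}\subset\overline{\sigma_i}$. The next lemma is a version of the standard passage from cells to handles. We include a proof because we need the exact number of flow lines.

\begin{lemma}\label{realize}
Let $M=\HH^n/\Gamma$ be a closed hyperbolic manifold, and suppose a $\Gamma$-invariant convex decomposition is given. Then for some metric on $M$ there is a Morse--Smale function $f$ such that $B(f)$ is the number of $\Gamma$-orbits of flags.
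\end{lemma}

\begin{proof}
All choices are made equivariantly. For each $k$-cell $\tau$, choose a Klein chart with coordinates $(s,t)\in\RR^k\times\RR^{n-k}$ in which $\tau$ lies in $\{t=0\}$. Let $g_\tau=-\sum\log\ell$, summed over affine functions $\ell$ that define the facets of the polytope $\tau$ and are positive on $\tau$. This function is proper and strictly convex on $\tau$, with a nondegenerate minimum $x_\tau$.

On a small neighborhood of a given point of $\tau$, consider the vector field
\[\xi=(\delta\,\nabla g_\tau(s),\,-t).\]
If the neighborhood and $\delta>0$ are small enough, then:
\begin{enumerate}
\item $\xi$ is tangent to every cell;
\item for every cell $\sigma$, the derivative $\xi g_\sigma$ is positive on $\sigma\setminus\{x_\sigma\}$.
\end{enumerate}
Indeed, every cell $\sigma$ meeting the neighborhood spans a plane that contains $\{t=0\}$, which gives~(1). Property~(2) is clear for $\sigma=\tau$. If $\sigma\neq\tau$, each facet function $\ell$ of $\sigma$ is either positive on $\tau$ or zero on $\tau$, and at least one is zero. In the first case $\xi(-\log\ell)$ is close to $0$. In the second case $\ell$ is a linear function of $t$ times a smooth positive function, so $\xi(-\log\ell)$ is close to $1$. This gives~(2).

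Patch these fields by a partition of unity, using only one of them near each $x_\tau$. The resulting field $\xi$ still satisfies~(1) and~(2). Its flow preserves the cells, its zeros are the points $x_\tau$, and the unstable manifold of $x_\tau$ is $\tau$. Near $x_\tau$, the field is the negative Euclidean gradient of $\abs t^2/2-\delta g_\tau(s)$, and the stable manifold is the slice on which $s$ is constant. This slice is transverse to every cell that it meets. It meets each $(k+1)$-cell having $\tau$ in its closure in exactly one ray. So stable and unstable manifolds are transverse, and maximally broken trajectories correspond to flags.

Every orbit in $M$ converges backward to a zero. To see that it also converges forward, note that its forward limit set $\Omega$ is closed and invariant, so contains a zero. Choose $x_\tau\in\Omega$ with $\dim\tau$ maximal. If the orbit did not converge to $x_\tau$, then $\Omega$ would contain another point of the stable manifold of $x_\tau$. That point lies in a cell $\sigma$ of larger dimension, and then $x_\sigma\in\Omega$, a contradiction.

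Finally we apply a theorem of Smale~\cite[Theorem~B]{Smale61}. It says that a vector field on a closed manifold is the gradient of a Morse function for some metric, provided that it is such a gradient near each zero, all orbits converge to zeros in both directions, and the stable and unstable manifolds are transverse.
\end{proof}

Our decompositions imitate a Poisson process of hyperplanes. The number $n-1$ in Lemma~\ref{upper-n} is the known threshold intensity for the cells of that process to be bounded; see~\cite{Buhler25} and its references. We prove the estimate that we need directly.

Let $\mu$ be the invariant measure on the space of hyperplanes of $\HH^n$, scaled so that the measure of the hyperplanes crossing a segment is the length of the segment. For a compact set $D$, let $K_D$ be the compact set of ordered $n$-tuples of hyperplanes with a common point in $D$. Then
\begin{equation}\label{crofton}
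\mu^n(K_D)=2^{-n}\,n!\,\kappa_n\Vol(D).
\end{equation}
Indeed, almost every tuple has independent normals, so by invariance the left side is a constant times $\Vol(D)$. Letting $D$ shrink to a point shows that the constant is the same as in Euclidean space (compare~\cite{Schneider08}). It equals $\EE\abs{\det G}/(\EE\abs{G_{11}})^n=2^{-n}n!\,\kappa_n$, where $G$ is an $n\times n$ matrix of independent standard Gaussians.

\begin{proof}[Proof of Lemma~\ref{upper-n}]
Fix $\rho>n-1$. Use the hyperboloid model of $\HH^n$ for the form $Q(a)=a_1^2+\dots+a_n^2-\sqrt2\,a_0^2$. Its Galois conjugate $\overline Q$ is positive definite, so the isometries with entries in $\ZZ[\sqrt2]$ form a cocompact lattice~\cite{Borel63}. Let $\Gamma$ be a torsion-free, orientation-preserving subgroup of finite index, and let $\Gamma_m$ be the normal subgroup of its elements congruent to the identity modulo $m$. Let $\mathcal T$ be the convex decomposition given by the translates of a closed Dirichlet domain $D$ for $\Gamma$. Fix $o\in D$, and let $r_0$ be the diameter of $D$.

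\emph{Step 1: a random arrangement.} Consider the $\Gamma$-invariant set
\[A_R=\{a\in\ZZ[\sqrt2]^{n+1}:0<Q(a)\leq R^2,\ \overline Q(\overline a)\leq R^2\}.\]
Each $a\in A_R$ defines a hyperplane $a^\perp$. The pairs $(a,\overline a)$ form a lattice in $\RR^{2n+2}$. So if $\varphi$ is a continuous, compactly supported function on the space of hyperplanes, then $R^{-2n-2}\sum_{a\in A_R}\varphi(a^\perp)$ is a Riemann sum for an integral over a bounded region. Lebesgue measure is invariant under the isometries of $Q$, so the limit as $R\to\infty$ is a fixed positive multiple of $\int\varphi\,d\mu$. We may therefore choose $\theta_R\to0$ so that the locally finite measures
\[\nu_R=\theta_R\sum_{a\in A_R}\delta_{a^\perp}\]
converge to $\rho\mu$ on compactly supported continuous functions.

Fix $r>r_0$ and a large $R$. Only finitely many $a\in A_R$ have $a^\perp$ meeting the closed ball of radius $r$ about $o$. Choose $m$ so that these vectors are pairwise incongruent modulo $m$. Select each $\Gamma_m$-orbit in $A_R$ independently with probability $\theta_R$, and let $\mathcal A$ be the arrangement of hyperplanes of the selected vectors. Then $\mathcal A$ is locally finite and $\Gamma_m$-invariant, and its distribution is $\Gamma$-invariant. The vectors whose hyperplanes meet the ball lie in different orbits, so they are selected independently.

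\emph{Step 2: large chambers are rare.} Call a closed chamber of $\mathcal A$ \term{large} if its diameter exceeds $2(r+r_0)$, and let $\mathcal E$ be the event that some large chamber meets $D$. Such a chamber contains a point of $D$ and a point at distance $r$ from $o$. In what follows, $C$ denotes constants independent of $r$ and $R$.

Cover the sphere of radius $r$ about $o$ by at most $Ce^{(n-1)r}$ closed balls of radius $r_0$ centered on it. If $\mathcal E$ occurs, then one of these balls is not strictly separated from the closed $r_0$-ball about $o$ by any hyperplane of $\mathcal A$. The hyperplanes strictly separating two such balls form an open set $U$ with $\mu(U)\geq r-C$. The probability that none of them is in $\mathcal A$ is at most $e^{-\nu_R(U)}$. Hence
\begin{equation}\label{rare}
\limsup_{R\to\infty}\PP(\mathcal E)\leq Ce^{(n-1-\rho)r}.
\end{equation}

\emph{Step 3: counting flags.} Replace each open face of $\mathcal A$ that lies in a large chamber by its nonempty intersections with the cells of $\mathcal T$, and keep the other faces. The faces that were replaced form a subcomplex, so the result is a $\Gamma_m$-invariant convex decomposition. Let $\mathcal F$ be the number of its flags with $\sigma_0\in D$.

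A flag is determined by the chain of planes spanned by its cells, together with $n$ choices of side. If $\mathcal E$ does not occur, each flag with $\sigma_0\in D$ consists of faces of $\mathcal A$. Its chain of planes is then cut out by an ordered $n$-tuple of distinct hyperplanes of $\mathcal A$, and this tuple belongs to $K_D$. The expected number of such tuples is at most $\nu_R^n(K_D)$.

In any case, the chain of planes is cut out by $n$ hyperplanes, each of which either belongs to $\mathcal A$ and meets $D$, or bounds a tile of $\mathcal T$ that meets $D$. So $\mathcal F\leq2^n(J+C)^n$, where $J$ counts the selected vectors whose hyperplanes meet $D$. The variable $J$ is binomial with bounded mean, so each of its moments is bounded independently of $r$ and $R$. By Cauchy--Schwarz,
\[\EE\,\mathcal F\leq2^n\nu_R^n(K_D)+C\,\PP(\mathcal E)^{1/2}.\]
Since $K_D$ is compact, \eqref{crofton} and~\eqref{rare} give
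\[\limsup_{R\to\infty}\EE\,\mathcal F\leq n!\,\kappa_n\rho^n\Vol(D)+Ce^{(n-1-\rho)r/2}.\]

The manifold $\HH^n/\Gamma_m$ is tiled by $[\Gamma:\Gamma_m]$ copies of $D$, and the distribution of the decomposition is $\Gamma$-invariant. Thus some outcome has at most $[\Gamma:\Gamma_m]\,\EE\,\mathcal F$ orbits of flags, and Lemma~\ref{realize} gives $b_n\leq\EE\,\mathcal F/\Vol(D)$. Let $R\to\infty$, then $r\to\infty$, and then $\rho\to n-1$.
\end{proof}

In dimension $3$ we fill the cusps of large covers of a manifold built from regular ideal tetrahedra, an idea used for stable complexity in~\cite{Francaviglia12}. We need the following result, which relies on geometrization.

\begin{theorem}[Theorem 1.1 of~\cite{Futer08}]\label{filling}
Let $N$ be a finite-volume hyperbolic $3$-manifold with disjoint horospherical cusp neighborhoods. If each cusp is Dehn filled along a slope of length at least $L>2\pi$, then the filled manifold is hyperbolic and has volume at least $(1-(2\pi/L)^2)^{3/2}\Vol(N)$.
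\end{theorem}

\begin{proof}[Proof of Lemma~\ref{upper-3}]
The reflections in the faces of a regular ideal tetrahedron generate a discrete group, and its tiling of $\HH^3$ has an invariant labeling of the ideal vertices by $1,2,3,4$. By Selberg's lemma and residual finiteness, the group has a decreasing sequence of torsion-free, orientation-preserving normal subgroups of finite index with trivial intersection. Let $N_j$ be the quotients, and let $t_j$ be the number of tetrahedra in $N_j$, so that $\Vol(N_j)=t_jv_3$.

A fixed invariant family of small horoballs gives cusp tori in $N_j$, tiled by $4t_j$ equilateral triangles of a fixed size. The least length $L_j$ of a slope on these tori tends to infinity. Form $M_j$ by filling each cusp along one of its shortest slopes. By Theorem~\ref{filling}, $M_j$ is hyperbolic for large $j$, and $\Vol(M_j)\geq(1-o(1))\,t_jv_3$.

In each tetrahedron take the quadrilateral separating the edge $12$ from the edge $34$. These form a Heegaard surface $\Sigma$ for $M_j$. One side consists of the filling solid tori labeled $1$ and $2$, joined by $1$-handles along the edges $12$. It is cut into balls by disks bounded by the meridians of those edges and by the filling slopes. Call these curves red, and define the blue curves on the other side in the same way, using the labels $3$ and $4$.

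The edge meridians contribute one red arc and one blue arc to each quadrilateral, crossing once. Cutting $\Sigma$ along the red edge meridians gives the tori labeled $1$ and $2$ with holes at the ends of the edges $12$; each triangle corresponds to half of a quadrilateral. We represent each filling slope by a flat geodesic missing the vertices. It then contributes one arc to $\Sigma$ for each passage through a triangle. The same holds for blue.

A flat torus whose shortest slope has length $\ell$ has area at least $\frac{\sqrt3}{2}\ell^2$, so parallel strands of that slope are at least $\frac{\sqrt3}{2}\ell$ apart. Thus for large $j$ each slope passes through each triangle at most once, and the total number of passages is $O(t_j/L_j)$. Each quadrilateral therefore contains at most three arcs of each color, and after straightening the arcs it contains at most nine crossings. The whole diagram has at most $t_j+O(t_j/L_j)$ crossings.

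The diagram determines a Morse--Smale function $f_j$ whose flow lines from index $2$ to index $1$ correspond to the crossings. Each of these extends in two ways upward and two ways downward. Hence $B(f_j)\leq(4+o(1))\,t_j$.
\end{proof}

\section{Main theorem}\label{end}

We deduce Theorem~\ref{main-thm} from a statement about maps. For an integral homology class $\eta$, let $\Vert\eta\Vert_\ZZ$ be the least sum of absolute values of coefficients of an integral singular cycle representing $\eta$.

\begin{theorem}\label{general}
Let $M$ be a closed oriented Riemannian manifold of dimension $n\geq3$ with a Morse--Smale function $f$.
\begin{enumerate}
\item If $\alpha:M\to N$ is a continuous map to a closed connected oriented hyperbolic $n$-manifold, then
\[B(f)\geq\lambda_n\abs{\deg\alpha}\Vol(N).\]
\item If $\alpha:M\to Z$ is a continuous map to a space with contractible universal cover, then
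\[B(f)\geq4\,\Vert\alpha_*[M]\Vert_\ZZ.\]
\end{enumerate}
\end{theorem}

\begin{proof}
For~(1), integrate the inequality of Lemma~\ref{one-chart} over $o$ in a fundamental domain for $\Gamma=\pi_1(N)$. The group acts freely on the trajectories in $X$, and $\tau_T$ and $v_T$ depend equivariantly on $T$. So the right side unfolds to a sum over the $B(f)$ orbits of trajectories, with $o$ ranging over all of $\HH^n$. Lemma~\ref{integral} then gives
\[\abs{\deg\alpha}\,n!\,\kappa_n\Vol(N)\leq2(n-2)^{-\frac{n-2}{2}}\cdot\frac{2^{n-2}\,n\,\kappa_n}{n-1}\sum_{T\bmod\Gamma}\Area(\tau_T).\]
Every hyperbolic triangle has area at most $\pi$. Half of the trajectories begin with the flow line of sign $+$ into $p_{n-1}$, and for these $p_n=p_{n-1}^+$ and $\tau_T$ is degenerate. The last sum is therefore at most $\pi B(f)/2$, and rearranging gives~(1).

For~(2), let $\Gamma=\pi_1(Z)$, and let $X$ be the pullback of the universal cover $\widetilde Z$. Choose an equivariant map $c:\Crit\to\Gamma$. We define an equivariant chain map $\Phi:C_*\to E_*(\Gamma)$ just as we defined $\Phi_c$, with one change. If $p$ has index $1$ and its flow lines of signs $+$ and $-$ end at $q$ and $q'$, we put $\Phi(p)=[c(q'),c(q)]$. In higher index we use the recursion~\eqref{cone}. Thus for $p$ of index $k\geq1$, the chain $\Phi(p)$ is a signed sum of $B(p)/2$ tuples, where $B(p)$ counts the $k$-part broken trajectories starting at $p$.

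Since $\widetilde Z$ is contractible, filling in simplices inductively gives an equivariant chain map $E_*(\Gamma)\to S_*(\widetilde Z)$ taking each tuple to a single singular simplex. Since $C_*$ is free, the composition of this map with $\Phi$ is equivariantly chain homotopic to the map induced by $\iota$ and the lift of $\alpha$. By Theorem~\ref{complex}, the class $\alpha_*[M]$ is therefore represented by the image of $\sum_p\Phi(p)$, summed over the orbits of points of index $n$.

For $q$ of index $n-1$, let $z_q=\Phi(\del q)$. This is a cycle, and it is a signed sum of $B(q)/2$ tuples because $n-2\geq1$. Modulo the action of $\Gamma$ we have
\[\sum_p\Phi(p)=\sum_q\bigl(c(q^+)*c(q)*z_q-c(q^-)*c(q)*z_q\bigr),\]
where $q$ runs over the orbits of points of index $n-1$. The boundary of the chain $c(q^-)*c(q^+)*c(q)*z_q$ is the $q$th summand plus $c(q^-)*c(q^+)*z_q$. So our cycle is homologous to $-\sum_qc(q^-)*c(q^+)*z_q$, which has $\sum_qB(q)/2=B(f)/4$ terms.
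\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We may assume that $M$ is connected. Passing to a double cover doubles both $B(f)$ and $\Vol(M)$, so we may also assume that $M$ is oriented. Apply Theorem~\ref{general} to the identity map. Part~(1) gives the constant $\lambda_n$. Part~(2) gives the constant $4/v_n$, because $\Vert[M]\Vert_\ZZ$ is at least the simplicial volume, which equals $\Vol(M)/v_n$ by the theorem of Gromov and Thurston~\cite{Gromov82}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-thm}]
On a closed connected surface, $B(f)$ is four times the number of saddles, and the least possible number of saddles is $2-\chi$. The hyperbolic area is $-2\pi\chi$, so $b_2=2/\pi$. Theorem~\ref{main-thm} and Lemma~\ref{upper-3} give $b_3=4/v_3$. Finally, Theorem~\ref{main-thm} and Lemma~\ref{upper-n} give
\[\lambda_n\leq b_n\leq n!\,\kappa_n(n-1)^n\]
for $n\geq3$, and the asymptotic statement follows because $\kappa_n^{1/n}\sim\sqrt{2\pi e/n}$.
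\end{proof}

\end{document}
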